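# Necessary and sufficient conditions for the stable invariance principle with clusters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Basrak, Planinić and Soulier proved that the partial sums of a regularly varying stationary sequence converge to a decorated stable Lévy process. For tail index $\alpha\ge1$ they assume point process convergence, a small-jump condition and a moment condition on the clusters. We remove the moment condition and show that the small-jump condition is not necessary either. We replace both by a necessary and sufficient condition, in any dimension and in a finer topology. For strongly mixing sequences the condition is local: a large sum over a short interval must contain a large term. It follows that the invariance principle holds for every $\varphi$-mixing regularly varying sequence, whatever the mixing rate.

## 1. Setting and previous results

Let $(X_t)_{t\in\mathbb Z}$ be a stationary, jointly regularly varying sequence in $\mathbb R^d$ with index $\alpha\in(0,2)$. Put $S_k=X_1+\dots+X_k$ and choose $a_n$ with $nP(|X_0|>a_n)\to1$. Then $a_n$ is regularly varying with index $1/\alpha$, and $nP(X_0/a_n\in\cdot)$ converges vaguely to a measure $\mu$. For centring vectors $b_n$, put
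$$V_n(t)=a_n^{-1}\big(S_{\lfloor nt\rfloor}-\lfloor nt\rfloor b_n\big),\qquad t\in[0,1].$$
We write $\alpha_X(k)\le\beta_X(k)\le\varphi_X(k)$ for the usual mixing coefficients between $\sigma(X_t,t\le0)$ and $\sigma(X_t,t\ge k)$.

Let $\tilde l_0$ be the space of two-sided sequences tending to zero, modulo shifts, with the metric induced by $\|\cdot\|_\infty$. The basic hypothesis of [BPS] is the following.

**(PP)** For some integers $r_n\to\infty$ with $r_n=o(n)$, and $k_n=\lfloor n/r_n\rfloor$,
$$N_n=\sum_{i\le k_n}\delta_{(i/k_n,\;(X_{(i-1)r_n+1},\dots,X_{ir_n})/a_n)}\ \Rightarrow\ N=\sum_i\delta_{(T_i,x^i)}$$
on $[0,1]\times(\tilde l_0\setminus\{0\})$. Here $N$ is Poisson with intensity $\mathrm{Leb}\otimes\nu$, where $\nu=\theta\int_0^\infty P(yQ\in\cdot)\,\alpha y^{-\alpha-1}dy$, $\theta>0$ and $\|Q\|_\infty=1$.

By [BPS, Theorem 3.6 and Lemma 6.2], (PP) holds if $(n/r_n)\beta_X(l_n)\to0$ for some $l_n=o(r_n)$ and, for all $u>0$,
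$$\lim_{m\to\infty}\limsup_n P\Big(\max_{m\le|i|\le r_n}|X_i|>ua_n\ \Big|\ |X_0|>ua_n\Big)=0.\tag{AC}$$

The main theorem of that paper [BPS, Theorem 4.5] treats $d=1$. It states that $V_n$ converges in Whitt's space $E$, that is, for the Hausdorff distance between graphs. Besides (PP), it makes two assumptions when $\alpha\ge1$. The first is that, for all $\delta>0$,
$$\lim_{\epsilon\to0}\limsup_nP\Big(\max_{k\le n}\Big|\sum_{i\le k}\big(X_i1_{|X_i|\le\epsilon a_n}-E[X_01_{|X_0|\le\epsilon a_n}]\big)\Big|>\delta a_n\Big)=0.\tag{SJ}$$
The second is
$$E\Big(\sum_j|Q_j|\Big)^\alpha<\infty\ \ (\alpha>1),\qquad E\sum_j|Q_j|\log\frac{\sum_i|Q_i|}{|Q_j|}<\infty\ \ (\alpha=1).\tag{AS}$$

The best related results known to me are these.

- Freitas, Freitas and Todd [FFT] extended the theorem to $\mathbb R^d$ and to a finer space $F'$. They keep both (SJ) and (AS).
- Chevyrev, Korepanov and Melbourne [CKM] introduced a still finer space $\mathscr D$ and proved convergence in it for classes of dynamical systems. See also [FFMT].
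- When extremes do not cluster, Tyran-Kamińska [TK] showed that (SJ) is necessary for $J_1$ convergence. She verified (SJ) under the $\rho$-mixing rate $\sum_j\rho(2^j)<\infty$.
- For $S_n$ alone, rather than the process, Denker and Jakubowski [DJ] gave a necessary and sufficient condition under strong mixing. The papers [BJMW, MMW] prove stable limits for $S_n$ with anticlustering conditions in place of (SJ).
- Recent functional results, such as [SS], control the small values by model-specific estimates.

## 2. Results

### The space

Let $D$ be the space of càdlàg functions $[0,1]\to\mathbb R^d$, with supremum norm $\|\cdot\|$. Write $e(t)=t$ and $e_n(t)=\lfloor nt\rfloor/n$. Let
$$\sigma(f,g)=\inf_\lambda\ \|\lambda-e\|\vee\|f\circ\lambda-g\|,$$
where $\lambda$ runs over the increasing homeomorphisms of $[0,1]$. Let $\mathscr D$ be the completion of $(D,\sigma)$. It is shown in [CKM] that this is their space of decorated paths. We need only the following explicit elements.

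Let $\tau:[0,1]\to[0,1]$ be continuous, nondecreasing and onto, and let $w\in D$. The functions $w\circ((1-\eta)\tau+\eta e)^{-1}$ are Cauchy as $\eta\downarrow0$. Their limit $[\tau,w]$ satisfies
$$\sigma(f,[\tau,w])=\inf_\lambda\|\lambda-\tau\|\vee\|f\circ\lambda-w\|\quad(f\in D),\qquad\sigma([\tau,w],[\tau,w'])\le\|w-w'\|.\tag{1}$$

For a sequence $y$, put
$$\|y\|_*=\sup_{k\le l}\Big|\sum_{j=k}^ly_j\Big|.$$
Call $y$ *summable* if $\sum_{j\ge0}y_j$ and $\sum_{j<0}y_j$ converge, not necessarily absolutely. In that case write $s(y)=\sum_jy_j$.

Given the times $T_i$, choose $\tau$ whose nontrivial level sets are intervals $\tau^{-1}(T_i)$. To do so, insert an interval of length $2^{-i}$ at each $T_i$ and rescale. In each such interval choose strictly increasing points $(u_{i,j})_{j\in\mathbb Z}$ tending to its endpoints. Suppose the sequences $y^i$ are summable, $\|y^i\|_*\to0$, and $v\in D$ jumps by $s(y^i)$ at $T_i$ and nowhere else. Put
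$$w(u)=v(\tau(u))-\sum_i1_{\tau(u)=T_i}\sum_{j:\,u_{i,j}>u}y^i_j,\qquad\langle v,(y^i)\rangle=[\tau,w].\tag{2}$$
The series over $i$ converges uniformly, so $w\in D$. This path follows $v$ and, at time $T_i$, makes the steps $y^i_j$ in their order. The function $w$ is linear in $(v,(y^i))$, and
$$\|v\|\vee\tfrac12\sup_i\|y^i\|_*\le\|w\|\le\|v\|+\sup_i\|y^i\|_*.\tag{3}$$

For $d=1$, the Hausdorff distance between completed graphs is at most $\sigma$. The graph map therefore extends continuously to $\mathscr D$. It sends $\langle v,(y^i)\rangle$ to the graph of $v$ decorated by the intervals $v(T_i-)+[\inf_k\sum_{j\le k}y^i_j,\ \sup_k\sum_{j\le k}y^i_j]$. So convergence in $\mathscr D$ implies the convergence in [BPS]. It also retains the size and order of the steps within each cluster.

### The limit

Consider the condition
$$Q\text{ is a.s. summable}\quad\text{and}\quad E\|Q\|_*^\alpha<\infty.\tag{M}$$
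We always have $\nu(\|x\|_*>u)=\theta E\|Q\|_*^\alpha\,u^{-\alpha}$. Under (M), only finitely many atoms have $\|x^i\|_*>1$, and $\int_{\|x\|_*\le1}|s|^2d\nu<\infty$. By Doob's inequality, the limit
$$V(t)=\lim_{\epsilon\to0}\Big(\sum_{T_i\le t}s(x^i)1_{\|x^i\|_\infty>\epsilon}+\gamma(\epsilon)t\Big),\qquad\gamma(\epsilon)=-\int_{\|x\|_\infty>\epsilon,\ \|x\|_*\le1}s\,d\nu,\tag{4}$$
exists uniformly in probability. It is an $\alpha$-stable Lévy process, possibly degenerate. Put $\mathbf V=\langle V,(x^i)\rangle$.

### The conditions

For $\epsilon>0$ and an integer $m\ge0$, call an index $j$ of a sequence $y$ *selected* if $\max_{|k-j|\le m}|y_k|>\epsilon$. Let $\pi_{\epsilon,m}y$ be $y$ with its unselected terms replaced by zero. Put
$$U_n^{\epsilon,m}(t)=\sum_{1\le k\le nt}\big(\pi_{\epsilon,m}(X/a_n)\big)_k,\qquad R_n^{\epsilon,m}(t)=a_n^{-1}S_{\lfloor nt\rfloor}-U_n^{\epsilon,m}(t).$$
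Call an integer interval $J$ *$(\delta,\epsilon)$-bad* if
$$\Big|\sum_{k\in J}(X_k-b_n)\Big|>\delta a_n\quad\text{and}\quad\max_{k\in J}|X_k|\le\epsilon a_n.$$
If $X$ is strongly mixing, there are integers $\ell_n$ with
$$\ell_n\to\infty,\qquad\ell_n=o(n),\qquad\kappa_n:=\min\{(n/\ell_n)\alpha_X(\ell_n),\ \varphi_X(\ell_n)\}\to0.\tag{5}$$
No rate is needed for this: it suffices to let $n/\ell_n\to\infty$ slowly enough. Consider three statements.

**(A)** Condition (M) holds and, for some $b_n$, $V_n\Rightarrow\mathbf V$ in $\mathscr D$.

**(B)** There are $\epsilon_p\to0$, integers $m_p\ge0$ and vectors $c_{n,p}$ such that, for all $\delta>0$,
$$\lim_{p\to\infty}\limsup_nP\big(\|R_n^{\epsilon_p,m_p}-c_{n,p}e_n\|>\delta\big)=0.$$

**(C)** For some $b_n$ and all $\delta>0$,
$$\lim_{\epsilon\to0}\limsup_n\frac n{\ell_n}P\big([1,\ell_n]\text{ contains a }(\delta,\epsilon)\text{-bad interval}\big)=0.$$

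**Theorem 1.** *Assume (PP).*

1. *(A) and (B) are equivalent.*
2. *If $X$ is strongly mixing and $\ell_n$ is any sequence satisfying (5), then (A) and (C) are equivalent.*
3. *If $\alpha>1$ and (A) holds, one may take $b_n=EX_0$, with $V(t)$ replaced by $V(t)-tEV(1)$.*

Condition (SJ) gives (B) with $m_p=0$. The next statement is the theorem of [BPS] with (AS) deleted and a stronger conclusion.

**Corollary 2.** *Assume (PP), and (SJ) if $\alpha\ge1$. Let $b_n=1_{\alpha\ge1}E[X_01_{|X_0|\le a_n}]$. Then (M) holds and $V_n\Rightarrow\langle U,(x^i)\rangle$ in $\mathscr D$, where*
$$U(t)=\lim_{\epsilon\to0}\Big(\sum_{T_i\le t}\sum_jx^i_j1_{|x^i_j|>\epsilon}-t\,1_{\alpha\ge1}\int_{\epsilon<|y|\le1}y\,\mu(dy)\Big)$$
*uniformly in probability. The difference $U-V$ is deterministic and linear.*

Part 2 of the theorem yields results with no small-jump hypothesis.

**Corollary 3.** *(PP) and (A) hold in each of the following cases.*

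*(a) $\varphi_X(k)\to0$, at any rate.*

*(b) There are $r_n\to\infty$ with $r_n=o(n)$, and $l_n=o(r_n)$, such that $(n/r_n)\beta_X(l_n)\to0$ and*
$$\lim_{k\to\infty}\limsup_n\ n\sum_{j=k}^{r_n}E\big[(|X_0/a_n|\wedge1)(|X_j/a_n|\wedge1)\big]=0.\tag{6}$$

Condition (6) is the one used in [MMW] to treat $S_n$ alone. Section 8 shows that (SJ) does not imply (AS), and that (A) does not imply (SJ).

## 3. Two approximation lemmas

Separating large and small values through a point process goes back to Davis and Hsing [DH] and is also the method of [BPS].

By Skorokhod's representation theorem and the transfer theorem [K, Theorems 4.30 and 6.10], we may use a different copy of $X$ for each $n$ and assume that $N_n\to N$ a.s. We do so without changing notation. Choose the representatives of the $x^i$ so that $|x^i_0|=\|x^i\|_\infty$.

Let $I_{\epsilon,m}$ be the finite set of pairs $(i,j)$ such that $j$ is selected in $x^i$. Put $U^{\epsilon,m}(t)=\sum_{T_i\le t}s(\pi_{\epsilon,m}x^i)$.

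**Lemma 4.** *There are random integers $t_{n,i}$ such that $t_{n,i}/n\to T_i$ and $X_{t_{n,i}+j}/a_n\to x^i_j$ in probability, for all $i,j$. For fixed $(\epsilon,m)$, with probability tending to one, the selected indices of $X/a_n$ in $[1,n]$ are exactly the $t_{n,i}+j$ with $(i,j)\in I_{\epsilon,m}$. Consequently, for $c\in\mathbb R^d$,*
$$U_n^{\epsilon,m}+ce_n\to\langle U^{\epsilon,m}+ce,(\pi_{\epsilon,m}x^i)\rangle\quad\text{in probability}.\tag{7}$$
*The corresponding convergence holds for the difference of two such processes.*

*Proof.* Since $N_n\to N$, the atoms of $N_n$ can be matched with those of $N$. The block matched with $x^i$, padded with zeros and shifted by a suitable $t_{n,i}$, converges uniformly to $x^i$. Since $x_0^i\ne0$, the index $t_{n,i}$ eventually lies in that block, so $t_{n,i}/n\to T_i$.

Almost surely no $|x^i_j|$ equals $\epsilon$. So for large $n$ the indices $k\in[1,k_nr_n]$ with $|X_k|>\epsilon a_n$ are exactly the $t_{n,i}+j$ with $|x^i_j|>\epsilon$. The probability of such an exceedance within distance $m$ of a block boundary, or in $(k_nr_n,n+m]$, is $O((k_n+r_n)/n)\to0$. This proves the assertion about selected indices. It also shows that, with probability tending to one, $t_{n,i}+j$ lies in the matched block for all $(i,j)\in I_{\epsilon,m}$. Since these sets exhaust all pairs, $X_{t_{n,i}+j}/a_n\to x^i_j$ in probability.

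For (7), use (1) with homeomorphisms $\lambda_n\to\tau$ satisfying $\lambda_n(u_{i,j})=(t_{n,i}+j)/n$ on $I_{\epsilon,m}$. They exist because these finitely many prescribed values are correctly ordered and converge to $\tau(u_{i,j})$. For a difference, use the union of the two index sets. ∎

Under (M), put
$$\Delta(\epsilon,m)=\|U^{\epsilon,m}+\gamma(\epsilon)e-V\|+\sup_i\|\pi_{\epsilon,m}x^i-x^i\|_*.$$

**Lemma 5.** *Under (M), $\lim_{\epsilon\to0}\limsup_{m\to\infty}P(\Delta(\epsilon,m)\ge\delta)=0$ for all $\delta>0$.*

*Proof.* Fix $\epsilon$. If $\|x^i\|_\infty>\epsilon$, then for large $m$ the selected indices of $x^i$ form an interval increasing to $\mathbb Z$. By summability, $\|\pi_{\epsilon,m}x^i-x^i\|_*\to0$. There are finitely many such $i$, and $\pi_{\epsilon,m}x^i=0$ for all the others. Now let $\epsilon\to0$ and use (4) and $\|x^i\|_*\to0$. ∎

Given a sequence $(\epsilon_p,m_p)$, we abbreviate the corresponding objects as $\pi_p$, $U_n^{(p)}$, $R_n^{(p)}$ and $U^{(p)}$.

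## 4. Equivalence of (A) and (B)

### (B) implies (A)

Passing to a subsequence in $p$, assume that
$$\limsup_nP\big(\|R_n^{(p)}-c_{n,p}e_n\|>2^{-p}\big)\le2^{-p},\qquad p\ge2.\tag{8}$$
The sum $U_n^{(p)}+R_n^{(p)}$ does not depend on $p$. Hence
$$\limsup_nP\big(\|U_n^{(p+1)}-U_n^{(p)}+(c_{n,p+1}-c_{n,p})e_n\|>2^{1-p}\big)\le2^{1-p}.\tag{9}$$
By Lemma 4, $U_n^{(p+1)}(1)-U_n^{(p)}(1)$ is tight, so $c_{n,p+1}-c_{n,p}$ is bounded in $n$. Choose vectors $\gamma_p$ such that $\gamma_{p+1}-\gamma_p$ is a limit point of this sequence. Put $W^{(p)}=U^{(p)}+\gamma_pe$.

Pass to the limit in (9) along the corresponding subsequence, using Lemma 4 and (3). With probability at least $1-2^{1-p}$,
$$\|W^{(p+1)}-W^{(p)}\|\vee\tfrac12\sup_i\|\pi_{p+1}x^i-\pi_px^i\|_*\le2^{1-p}.$$
By the Borel–Cantelli lemma, this holds a.s. for all large $p$. Also $\pi_px^i\to x^i$ coordinatewise, because $\epsilon_p\to0$. So there is a càdlàg process $U$ with
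$$\|W^{(p)}-U\|+\sup_i\|\pi_px^i-x^i\|_*\to0\quad\text{a.s.}\tag{10}$$

For each $p$, only finitely many $\pi_px^i$ are nonzero, and each has finite support. Thus (10) shows that every $x^i$ is summable and that $\|x^i\|_*\to0$. Since $N$ is Poisson, $\nu$-almost every sequence is summable and $\nu(\|x\|_*>1)<\infty$. This is (M).

Next we identify $U$. By (10), $f_p:=s\circ\pi_p\to s$ $\nu$-a.e. For $z\in\mathbb R^d$, Fatou's lemma gives
$$\begin{aligned}-\log\big|E\exp\{\mathrm iz\cdot(W^{(p)}(t)-V(t))\}\big|&=t\int\big(1-\cos(z\cdot(f_p-s))\big)d\nu\\&\le\liminf_{q\to\infty}\Big(-\log\big|E\exp\{\mathrm iz\cdot(W^{(p)}(t)-W^{(q)}(t))\}\big|\Big).\end{aligned}$$
The right side tends to zero as $p\to\infty$, by (10). So $U-V$ is deterministic. It is càdlàg and, as a limit of Lévy processes, has stationary increments. Hence $U=V+\gamma e$ for some $\gamma\in\mathbb R^d$.

Finally, (1), (3), (7), (8) and (10) give, for all $c\in\mathbb R^d$ and $\delta>0$,
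$$\lim_p\limsup_nP\Big(\sigma\big(a_n^{-1}S_{\lfloor n\cdot\rfloor}-(c_{n,p}-\gamma_p+c)e_n,\ \langle U-ce,(x^i)\rangle\big)>\delta\Big)=0.\tag{11}$$
Here $n$ runs through all the integers. Take $c=\gamma$ and let $p(n)\to\infty$ slowly enough. Then (A) holds with $nb_n/a_n=c_{n,p(n)}-\gamma_{p(n)}+\gamma$. ∎

### Proof of Corollary 2

Take any $\epsilon_p\to0$ and $m_p=0$. If $\alpha<1$, Markov's inequality and Karamata's theorem give (B) with $c_{n,p}=0$, and we take $\gamma_p=0$. If $\alpha\ge1$, then (SJ) gives (B) with $c_{n,p}=na_n^{-1}E[X_01_{|X_0|\le\epsilon_pa_n}]$, and we take $\gamma_p=-\int_{\epsilon_p<|y|\le1}y\,\mu(dy)$.

In both cases $c_{n,p}-\gamma_p-nb_n/a_n\to0$. So these $\gamma_p$ are admissible above, and (11) with $c=0$ gives $V_n\to\langle U,(x^i)\rangle$ in probability. In particular $V_n(1)\to U(1)$ in probability, so $U=V+\gamma e$ does not depend on $(\epsilon_p)$. Every sequence $\epsilon_p\to0$ has a subsequence satisfying (10), which proves the formula for $U$. ∎

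### (A) implies (B)

The map $f\mapsto f(1)-f(1-)$ is Lipschitz for $\sigma$, and its extension vanishes at $\mathbf V$. So $(X_n-b_n)/a_n\to0$ in probability, and therefore $b_n/a_n\to0$. We claim that
$$\limsup_nP\big(\|V_n-U_n^{\epsilon,m}-\gamma(\epsilon)e_n\|>\delta\big)\le P(\Delta(\epsilon,m)\ge\delta).\tag{12}$$
With Lemma 5, this gives (B) for $c_{n,p}=nb_n/a_n+\gamma(\epsilon_p)$.

Take a subsequence attaining the limit superior. The pairs $(N_n,V_n)$ are tight. Along a further subsequence, we can choose the coupling of Section 3 so that also $V_n\to\mathbf V'$ a.s. Here $\mathbf V'=[\tau',w']$ is built by (2) and (4) from a copy $N'$ of $N$. Passing to a subsequence once more, we may assume that the conclusions of Lemma 4 hold almost surely, for $(\epsilon,m)$ and for all pairs $(1/k,0)$.

By (1), there are $\lambda_n\to\tau'$ with $\|V_n\circ\lambda_n-w'\|\to0$. The jumps of $V_n\circ\lambda_n$ then converge uniformly to those of $w'$. Almost surely no jump of $w'$ has norm $1/k$. So, for large $n$, the two functions have their jumps of norm greater than $1/k$ at the same points.

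Consider the ordered list of times and values of the jumps of $V_n$ of norm greater than $1/k$. We have just shown that it converges to the corresponding list for $N'$. By Lemma 4 and $b_n/a_n\to0$, it also converges to the list for $N$. Hence $N$ and $N'$ have the same times, and their clusters have the same nonzero terms in the same order.

The functionals $s$, $\|\cdot\|_\infty$ and $\|\cdot\|_*$ ignore zero terms, so (4) gives the same process $V$ for $N$ and $N'$. Moreover, each nonzero $x^i_j$ is the jump of $w'$ at a point $u'_{i,j}$ with $\lambda_n(u'_{i,j})=(t_{n,i}+j)/n$ for large $n$. Therefore, uniformly,
$$\big(V_n-U_n^{\epsilon,m}-\gamma(\epsilon)e_n\big)\circ\lambda_n\ \to\ w'-\sum_{(i,j)\in I_{\epsilon,m},\ x^i_j\ne0}x^i_j1_{[u'_{i,j},1]}-\gamma(\epsilon)\tau'.$$
The limit has the form (2), with $v=V-U^{\epsilon,m}-\gamma(\epsilon)e$ and with $y^i$ equal to $x^i-\pi_{\epsilon,m}x^i$ up to zero terms. By (3), its norm is at most $\Delta(\epsilon,m)$. This proves (12). ∎

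## 5. Equivalence of (A) and (C)

Let $G_n(\delta,\epsilon)$ be the event that some interval in $[1,n]$ of length at most $\ell_n$ is $(\delta,\epsilon)$-bad. Both directions pass through the statement
$$\lim_{\epsilon\to0}\limsup_nP(G_n(\delta,\epsilon))=0\quad\text{for all }\delta>0.\tag{13}$$

### (A) implies (C)

Fix $(\epsilon_0,m)$. Let $K_n$ be the number of selected indices in $[1,n]$; it is tight by Lemma 4. Suppose that $\|V_n-U_n^{\epsilon_0,m}-\gamma(\epsilon_0)e_n\|\le\delta/4$. Then every interval $J\subset[1,n]$ with $|J|\le\ell_n$ and $\max_J|X_k|\le\epsilon a_n$ satisfies
$$a_n^{-1}\Big|\sum_{k\in J}(X_k-b_n)\Big|\le\delta/2+K_n\epsilon+|\gamma(\epsilon_0)|\ell_n/n.$$
So (12) and Lemma 5 give (13).

Let $k=\lfloor n/(2\ell_n)\rfloor$. For $j\le k$, let $H_j$ be the event that $((2j-2)\ell_n,(2j-1)\ell_n]$ contains a bad interval. Put $h=kP(H_1)$ and $g=P(G_n(\delta,\epsilon))$. Decomposing according to the last $H_j$ that occurs,
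$$g\ge\sum_{j\le k}P\Big(H_j\cap\bigcap_{j<i\le k}H_i^c\Big)\ge h(1-g)-\min\{k\alpha_X(\ell_n),h\varphi_X(\ell_n)\}\ge h(1-g-\kappa_n)-\kappa_n.$$
Thus (13) implies (C). ∎

### A scaling lemma

Condition (C) controls only short intervals, so it does not directly exclude an additional continuous component in the limit. We exclude one by scaling: on a time interval of length $h$, a Brownian component has size $h^{1/2}$, which is much larger than $h^{1/\alpha}$. This use of regularly varying norming constants is in the spirit of [DJ]. The first step of the next proof is Hoffmann-Jørgensen's stopping argument; compare [P] for $\varphi$-mixing sequences.

**Lemma 6.** *For $n$ in an infinite set of integers, let $Y_n=(Y_{n,i})_{i\in\mathbb Z}$ be a stationary sequence in $\mathbb R^d$ with $Y_n\overset d=-Y_n$. Let $W_k$ be its partial sums and $M_n(h)=\max_{k\le hn}|W_k|$. Suppose that, for some positive integers $g_n=o(n)$ and some $\zeta>1/2$:*

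*(i) $\min\{(n/g_n)\alpha_{Y_n}(g_n),\ \varphi_{Y_n}(g_n)\}\to0$;*

*(ii) $O_n:=\max\{|W_k-W_j|:0\le j\le k\le n,\ k-j\le g_n\}\to0$ in probability;*

*(iii) $\limsup_nP(M_n(h)>h^\zeta)\le1/2$ for all small $h>0$.*

*Then $M_n(1)\to0$ in probability.*

*Proof.* Put $F_h(u)=\limsup_nP(M_n(h)>u)$ and write $g=g_n$. Fix $u,v,\eta>0$. Let $A_j$ be the event that the first $k\le hn$ with $|W_k|>u$ exists and lies in $((j-1)g,jg]$. Let
$$B_j=\Big\{\max_{k\le hn}|W_{(j+1)g+k}-W_{(j+1)g}|>v\Big\}.$$
On $A_j\cap\{O_n\le\eta/2\}$ we have $|W_k|\le u+\eta$ for all $k\le\min\{(j+1)g,n\}$. Hence
$$\{M_n(h)>u+v+\eta,\ O_n\le\eta/2\}\subset\bigcup_{j\le\lceil n/g\rceil}(A_j\cap B_j).$$
The $A_j$ are disjoint, and
$$P(A_j\cap B_j)\le P(A_j)P(M_n(h)>v)+\min\{\alpha_{Y_n}(g),\ P(A_j)\varphi_{Y_n}(g)\}.$$
Summing over $j$ and using (i) and (ii), we get $F_h(u+v+\eta)\le F_h(u)F_h(v)$. By (iii) and induction, for small $h$,
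$$F_h(2jh^\zeta)\le2^{-j},\qquad j\ge0.\tag{14}$$

Take $h=1/q$ with $q$ a large integer. Consider the $q$ increments of $W$ between the times $\lfloor in/q\rfloor$. They are tight by (14) and (ii). Deleting the last $g$ terms from each increment changes it by at most $O_n$, and $\alpha_{Y_n}(g)\to0$ by (i). So every subsequential limit $(D_1,\dots,D_q)$ has independent symmetric components.

These components satisfy $P(|D_i|>u)\le F_h(u)$. By (14), $E|D_i|^2\le Cq^{-2\zeta}$ with an absolute constant $C$. Apply Kolmogorov's inequality at the grid times and (14) between them:
$$\limsup_nP(M_n(1)>2\delta)\le C\delta^{-2}q^{1-2\zeta}+q\,2^{-\lfloor\delta q^\zeta/2\rfloor}.$$
The right side tends to zero as $q\to\infty$. ∎

### (C) implies (B)

Cover $[1,n]$ by $\lceil n/\ell_n\rceil$ consecutive blocks of length $\ell_n$. A $(\delta,\epsilon)$-bad interval of length at most $\ell_n$ meets at most two blocks, and one of its pieces is $(\delta/2,\epsilon)$-bad. So (C) implies (13). Considering $J=\{1\}$ shows that $b_n/a_n\to0$.

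**Step 1: (M) holds.** Let $G(\delta,\epsilon)$ be the event that, for some $i$ and some finite interval $J$, we have $\max_J|x^i_j|<\epsilon$ and $|\sum_Jx^i_j|>\delta$. By Lemma 4 and $\ell_n\to\infty$,
$$P(G(\delta,\epsilon))\le\liminf_nP(G_n(\delta,\epsilon)).$$
By (13), almost surely for each $\delta$ there is an $\epsilon$ for which $G(\delta,\epsilon)$ fails. Since $x^i_j\to0$ as $|j|\to\infty$, Cauchy's criterion shows that each $x^i$ is summable. Also $\|x^i\|_*\le\delta$ whenever $\|x^i\|_\infty<\epsilon$, hence for all but finitely many $i$. As in Section 4, this gives (M).

**Step 2: the remainder is small on short intervals.** Put
$$\omega_n(f)=\max\{|f(k/n)-f(j/n)|:0\le j\le k\le n,\ k-j\le\ell_n\}.$$
Fix $\epsilon$. With probability tending to one as $m\to\infty$, the selected indices of each $x^i$ form an interval, possibly empty. The $T_i$ are distinct and $\ell_n=o(n)$. So on this event, up to a probability that vanishes as $n\to\infty$, Lemma 4 shows that each interval $J\subset[1,n]$ with $|J|\le\ell_n$ meets at most one interval of selected indices.

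The unselected part of $J$ then consists of at most two intervals, on which $|X_k|\le\epsilon a_n$. The selected part contributes at most $|I_{\epsilon,m}|\,|b_n|/a_n\to0$ to the increment of $V_n-U_n^{\epsilon,m}$. Therefore
$$\limsup_m\limsup_nP\big(\omega_n(V_n-U_n^{\epsilon,m})>3\delta\big)\le\limsup_nP(G_n(\delta,\epsilon)).$$
By (13) and Lemma 5, we can choose $\epsilon_p\to0$ and $m_p$ such that
$$\Delta(\epsilon_p,m_p)\to0\text{ in probability},\qquad\limsup_nP\big(\omega_n(V_n-U_n^{(p)})>1/p\big)<1/p.\tag{15}$$
Since $\|U_n^{(p)}\|$ is tight for each $p$, it follows that $\omega_n(V_n)$ is tight.

**Step 3: a bound for the symmetrised sums.** Let $X'$ be an independent copy of $X$. A prime denotes a quantity computed from $X'$, and a tilde denotes a difference such as $\tilde S_k=S_k-S_k'$.

The mixing coefficients of $(X,X')$ are at most twice those of $X$ [Br, Theorem 5.1]. So (5) gives hypothesis (i) of Lemma 6, with $g_n=3\ell_n$, whenever $Y_{n,i}$ is a function of $(X_k,X'_k)_{|k-i|\le\ell_n}$. Fix $\zeta$ with $1/2<\zeta<\min(1,1/\alpha)$.

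Let $q_n$ be the least $u\ge0$ with $P(\max_{k\le n}|\tilde S_k|>u)\le1/4$. We claim that $q_n=O(a_n)$. Otherwise there is a subsequence along which
$$q_n/a_n=\max_{k\le n}q_k/a_k\to\infty.$$
Along it, take $Y_{n,i}=(X_i-X_i')/q_n$. Hypothesis (ii) holds because $\omega_n(V_n)$ is tight and $a_n/q_n\to0$. For fixed $h<1$ and large $n$,
$$q_{\lfloor hn\rfloor}\le q_n\,a_{\lfloor hn\rfloor}/a_n\le h^\zeta q_n,$$
which gives (iii). Lemma 6 yields $\max_{k\le n}|\tilde S_k|/q_n\to0$ in probability. This contradicts $P(\max_{k\le n}|\tilde S_k|>q_n/2)>1/4$, and the claim follows.

Since $h^{1/\alpha}=o(h^\zeta)$, we conclude that for all small $h$,
$$\limsup_nP\Big(\max_{k\le hn}|\tilde S_k|>\tfrac12h^\zeta a_n\Big)\le\tfrac14.\tag{16}$$

**Step 4: the symmetrised remainder is small.** We claim that
$$\lim_p\limsup_nP\big(\|\tilde R_n^{(p)}\|>\delta\big)=0\quad\text{for all }\delta>0.\tag{17}$$
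Otherwise there are $\delta>0$ and infinitely many $p$ such that $P(\|\tilde R_n^{(p)}\|>\delta)>\delta$ for infinitely many $n$. For each such $p$ choose one such $n=n_p$, increasing in $p$. By (7) and (15), we can take $n_p$ so large that along this sequence $m_p\le\ell_n$ and, in probability,
$$\omega_n(V_n-U_n^{(p)})\to0,\qquad Z_n:=U_n^{(p)}+\gamma(\epsilon_p)e_n\to\mathbf V.$$

Apply Lemma 6 to the stationary symmetric sequence of increments of
$$\tilde R_n^{(p)}=(V_n-U_n^{(p)})-(V_n-U_n^{(p)})'=a_n^{-1}\tilde S_{\lfloor n\cdot\rfloor}-Z_n+Z_n'.$$
Hypothesis (i) holds because $m_p\le\ell_n$, and the first expression gives (ii). For (iii), formulas (1) and (2) give
$$\limsup P\Big(\sup_{t\le h}|Z_n(t)|>\tfrac14h^\zeta\Big)\le P\Big(\sup_{t\le2h}|V(t)|+\sup_{T_i\le2h}\|x^i\|_*\ge\tfrac14h^\zeta\Big).$$
The right side tends to zero as $h\to0$. Indeed, stable scaling gives $\sup_{t\le2h}|V(t)|=O_P(h^{1/\alpha}+h\log(1/h))$, and $P(\sup_{T_i\le2h}\|x^i\|_*>u)\le Chu^{-\alpha}$. Together with (16), this proves (iii). Lemma 6 now contradicts the choice of $n_p$, so (17) holds.

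**Step 5: removing the symmetrisation.** Write $R_k=R_n^{(p)}(k/n)$, and suppose that $P(\|\tilde R_n^{(p)}\|>\delta)<\delta<1/2$. By Fubini's theorem there is a deterministic function $\psi$, with $\psi(0)=0$, such that
$$P\Big(\max_{k\le n}|R_k-\psi(k)|>\delta\Big)<\delta.$$
By stationarity, also $P(|R_{j+k}-R_j-\psi(k)|>\delta)<\delta$. The two complementary events intersect, so
$$|\psi(j+k)-\psi(j)-\psi(k)|\le3\delta,\qquad j+k\le n.$$

We finish with Hyers's doubling argument. The function $f(k)=\psi(k)-k\psi(n)/n$ satisfies the same inequality, and $f(n)=0$. Let $F=\max_k|f(k)|$. Since $|f(k)+f(n-k)|\le3\delta$, some $k\le n/2$ has $|f(k)|\ge F-3\delta$. Then
$$2(F-3\delta)\le|f(2k)|+3\delta\le F+3\delta,$$
so $F\le9\delta$. With $c_{n,p}=\psi(n)$ we get $P(\|R_n^{(p)}-c_{n,p}e_n\|>10\delta)<\delta$.

By (17), there are $\delta_p\to0$ such that this applies with $\delta=\delta_p$, for all large $p$ and then all large $n$. This proves (B), and completes parts 1 and 2 of Theorem 1. ∎

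## 6. The centring when $\alpha>1$

Assume (A). Adding $a_nEV(1)/n$ to $b_n$ replaces $V$ by the strictly stable process $\bar V(t)=V(t)-tEV(1)$. By (1), $V_n(1)\Rightarrow\bar V(1)$ and $V_{2n}(1/2)\Rightarrow\bar V(1/2)\overset d=2^{-1/\alpha}\bar V(1)$. Now
$$V_{2n}(1/2)=\frac{a_n}{a_{2n}}V_n(1)+\frac{n(b_n-b_{2n})}{a_{2n}}.$$
The two random terms have the same limit law, so $b_n-b_{2n}=o(a_n/n)$.

Also $S_n/n-b_n\to0$ in probability, and $(S_n/n)$ is uniformly integrable. So $b_n\to EX_0$. Since $a_n/n$ is regularly varying with negative index, Potter's bounds give
$$|b_n-EX_0|\le\sum_{j\ge0}|b_{2^jn}-b_{2^{j+1}n}|=o(a_n/n).$$
This proves part 3 of Theorem 1. ∎

## 7. Proof of Corollary 3

We verify (C) with $b_n=0$. Put $\Sigma_r=\sum_{i\le r}\min(|X_i|/a_n,\epsilon)$. A bad interval in $[1,r]$ forces $\Sigma_r>\delta$. By Chebyshev's inequality, it suffices for (C) to show that
$$\lim_{\epsilon\to0}\limsup_n\ (n/\ell_n)E\Sigma_{\ell_n}^2=0.\tag{18}$$

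**(a)** Write $\bar F(u)=P(|X_0|>u)$ and $K_r(u)=\#\{1\le i\le r:|X_i|>u\}$. Fix $g$ with $\varphi_X(g)\le1/4$, and suppose that $r\bar F(u)\le1/4$.

Let $\tau_0\ge1$ be the first exceedance of $u$, and let $\tau_{j+1}$ be the first exceedance at or after $\tau_j+g$. Conditioning on the value of $\tau_j$,
$$P(\tau_{j+1}\le r)\le\big(\varphi_X(g)+r\bar F(u)\big)P(\tau_j\le r)\le\tfrac12P(\tau_j\le r).$$
Since $K_r(u)\le g\,\#\{j:\tau_j\le r\}$, we obtain
$$EK_r(u)^2\le g^2\sum_{j\ge0}(2j+1)2^{-j}\,r\bar F(u)=6g^2r\bar F(u).\tag{19}$$

*Verification of (PP).* Let $H$ be the event that $[1,3r]$ contains two exceedances of $u$ at distance at least $m$. Conditioning on $\tau_0$ gives $P(H)\le3r\bar F(u)(\varphi_X(m)+3r\bar F(u))$. If $3r\bar F(u)\le1/4$, then stationarity, Cauchy–Schwarz and (19) give
$$rP\Big(|X_0|>u,\ \max_{m\le|i|\le r}|X_i|>u\Big)\le E[K_{3r}(u)1_H]\le8g\,r\bar F(u)\big(\varphi_X(m)+3r\bar F(u)\big)^{1/2}.$$
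So (AC) holds for every $r_n=o(n)$. Take $l_n=\lceil\sqrt n\rceil$ and $r_n=\lceil n^{3/4}\vee n\varphi_X(l_n)^{1/2}\rceil$. Then $(n/r_n)\beta_X(l_n)\to0$, and (PP) follows from the result quoted in Section 1.

*Verification of (C).* Choose $u_r$ with $r\bar F(u_r)\le1/4$. We have $a_n\Sigma_r=\int_0^{\epsilon a_n}K_r(u)\,du$. Minkowski's inequality and (19) give
$$a_n(E\Sigma_r^2)^{1/2}\le ru_r+g\sqrt{6r}\int_0^{\epsilon a_n}\bar F(u)^{1/2}du.$$
By Karamata's theorem, the integral is asymptotic to $(1-\alpha/2)^{-1}\epsilon^{1-\alpha/2}a_n/\sqrt n$. Hence, uniformly in $r$,
$$(n/r)E\Sigma_r^2\le2ru_r^2\,n/a_n^2+C\epsilon^{2-\alpha}+o(1).$$
Since $n/a_n^2\to0$, we can let $r=\ell_n\to\infty$ so slowly that $\ell_n=o(n)$ and the first term vanishes. This gives (18). Condition (5) holds because $\varphi_X(\ell_n)\to0$, so Theorem 1 applies.

**(b)** Condition (6) implies (AC) by a union bound and stationarity, so (PP) holds. Condition (5) holds with $\ell_n=r_n$. For $\epsilon\le1$, put $Z_i=\min(|X_i|/a_n,\epsilon)$. For every $k\ge1$,
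$$(n/r_n)E\Sigma_{r_n}^2\le2k\,nEZ_0^2+2n\sum_{j=k}^{r_n}E[Z_0Z_j].$$
Karamata's theorem gives $\limsup_nnEZ_0^2=O(\epsilon^{2-\alpha})$. Let $n\to\infty$, then $\epsilon\to0$, then $k\to\infty$. By (6) this gives (18). ∎

## 8. Examples and scope

Let $L\ge1$ be integer valued with $EL<\infty$, let $\varsigma$ be a uniform sign, and let $Y$ be Pareto with index $\alpha$, all independent. Let $Q$ be the finite word consisting of $L$ copies of a fixed pattern followed by $\varsigma$. The pattern will be $(1,-1)$ or $(1,-\frac12,-\frac12)$. Let $X$ be the stationary concatenation of i.i.d. copies of $YQ$.

Each finite window of $X$ is a finite mixture of linear images of independent Pareto variables, so $X$ is regularly varying. By the Poisson limit theorem for i.i.d. words and the law of large numbers for their lengths, the rescaled words and their starting times converge to a Poisson process. The words with $Y>\epsilon a_n$ are tight in number and length. With probability tending to one, they lie in distinct blocks and cross no block boundary. The other entries of those blocks are uniformly $o_P(a_n)$. So (PP) holds with this $Q$.

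**Example 1: (SJ) holds and (AS) fails.** Let $\alpha\in[1,2)$, take the pattern $(1,-1)$, and let $E[L\log L]=\infty$. The word $Q$ has $2L+1$ entries of modulus one, so (AS) fails.

The law of $X_0$ is symmetric, so the centring in (SJ) vanishes. A truncated word has sum $\varsigma Y1_{Y\le\epsilon a_n}$, and its sum over any subinterval has modulus at most $2\epsilon a_n$. Since $nE[Y^21_{Y\le\epsilon a_n}]=O(\epsilon^{2-\alpha}a_n^2)$, Kolmogorov's inequality gives (SJ). Thus Corollary 2 applies, while the theorems of [BPS] and [FFT] do not.

**Example 2: (A) holds and (SJ) fails.** Let $\alpha\in(1,2)$, take the pattern $(1,-\frac12,-\frac12)$, and let $P(L>x)\sim x^{-\eta}$ with $1<\eta<\alpha$.

With $m=1$, the selected indices are those of the words with $Y>\epsilon a_n$, together with their immediate neighbours. The neighbours contribute $o_P(a_n)$. The argument of Example 1 therefore gives (B) with $m_p=1$ and $c_{n,p}=0$. So (A) holds.

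On the other hand, consider words with $\epsilon a_n<Y\le2\epsilon a_n$ and $L>3\delta/\epsilon$. The probability that $[1,n]$ contains such a word tends to $1-\exp(-c\,\epsilon^{-\alpha}P(L>3\delta/\epsilon))$ for some $c>0$. This tends to one as $\epsilon\to0$. The truncated sum over such a word is $-LY<-3\delta a_n$, and the centring over its tight length is $o_P(a_n)$. So (SJ) fails.

**Scope.** Theorem 1 characterises convergence to the limit $\mathbf V$ determined by the extremes. When its conditions fail, $V_n$ may still converge to a different limit. For $\alpha=1$ the theorem gives the existence of a centring, and an explicit formula is obtained here only under (SJ).
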